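\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\uO}{\underline{\Omega}}

\title[The numerical criterion for generalised Monge--Amp\`ere equations]
{A short proof of the numerical criterion for generalised Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datar and Pingali proved that a generalised Monge--Amp\`ere equation on a projective manifold is solvable if and only if certain intersection numbers are positive. We give a short proof of their whole theorem, including its analytic part. Concentration of mass is replaced by the Hahn--Banach theorem and one Cauchy--Schwarz inequality. The $C^0$ and second order estimates come from one application of the maximum principle. The proof works on every compact K\"ahler manifold.
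\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n$ with K\"ahler forms $\chi$ and $\Omega_0$, and put $\alpha=[\Omega_0]$. Products of forms are wedge products. Fix constants $c_1,\dots,c_{n-1}\ge0$. If they all vanish, put $\kappa=0$. Otherwise let $\zeta$ be the largest index with $c_\zeta>0$, and put
\[
\kappa=\frac1{n+1}\cdot\frac{(n-\zeta)c_\zeta}{n}
\Big(\frac{\zeta c_\zeta}{n}\Big)^{\zeta/(n-\zeta)}.
\]

\begin{theorem}\label{main}
Let $f\in C^\infty(M,\mathbb R)$ satisfy $f>-\kappa$ and
\[
\int_M\Big(\Omega_0^n-\sum_{k=1}^{n-1}c_k\chi^{n-k}\Omega_0^k\Big)=\int_Mf\chi^n\ge0 .
\]
Then the following are equivalent.
\begin{enumerate}
\item The equation $\Omega^n=\sum_{k=1}^{n-1}c_k\chi^{n-k}\Omega^k+f\chi^n$ has a unique smooth solution $\Omega\in\alpha$ satisfying the cone condition $n\Omega^{n-1}-\sum_{k=1}^{n-1}kc_k\chi^{n-k}\Omega^{k-1}>0$.
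\item Some K\"ahler form in $\alpha$ satisfies the cone condition.
\item For every irreducible subvariety $V\subset M$ of codimension $p$, $1\le p\le n-1$,
\[
\int_V\Big(\binom np\Omega_0^{n-p}-\sum_{k=p}^{n-1}c_k\binom kp\chi^{n-k}\Omega_0^{k-p}\Big)>0 .
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Datar and Pingali \cite[Theorem 1.1]{DaP}. They assume that $M$ is projective, that $f>0$ if all $c_k$ vanish, and that $f>f_m$ otherwise. Their number $-f_m$ is a minimum of five terms, the first of which is
\[
\frac1{16n}\Big(\frac{\zeta c_\zeta}{2n}\Big)^{\zeta/(n-\zeta)}\frac{c_\zeta(n-\zeta)}{2n}<\kappa .
\]

\subsection*{Known proofs}
Criteria of this kind were conjectured by Lejmi--Sz\'ekelyhidi \cite{LS} and Sz\'ekelyhidi \cite{Sz}. For the $J$-equation, G.~Chen \cite{Ch} proved a version with uniform positivity, using the concentration of mass of Demailly--P\u aun \cite{DeP}. Song \cite{So} removed the uniformity on K\"ahler manifolds.

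The proof in \cite{DaP} first obtains a uniform version, by concentrating mass on an ample divisor and transferring the numerical condition to blow-ups. It then removes the uniformity by a second, degenerate, concentration of mass. Its analytic part uses Yau's theorem, Moser iteration and a blow-up argument.

Fang--Ma \cite{FM} treat K\"ahler manifolds and equations whose coefficients are forms. Chen--Nie--Xu \cite{CNX} treat more general polynomials on projective manifolds, again by concentration of mass. The most direct approach we know is that of Fu--Li--Zhang--Zhang \cite{FLZZ}, which covers general polynomials on K\"ahler manifolds. Following an idea of Tosatti, they concentrate mass on a set of measure zero and bound the singular part of a limit current from below. They then apply a duality theorem for currents whose absolutely continuous part lies in a convex set. For the equation itself they quote Lin's existence theorem \cite{Lin}, whose proof uses blow-up arguments. A duality of the same kind for the $J$-equation is in Liu \cite{Liu}. These papers cover many equations that we do not.

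\subsection*{What is new}
Our contribution is the proof, which is simpler in two main ways.

\emph{There is no concentration of mass.} We put the test form of the duality argument into the right-hand side of the equation. The required current then comes from the Cauchy--Schwarz inequality (Section~\ref{s:current}). This adapts the argument of Chiose \cite{Chi} and Popovici \cite{Po} for the Monge--Amp\`ere equation, which rests on Lamari's duality \cite{La}. It applies directly to degenerate forms on a resolution, so one proposition handles $M$ and all its subvarieties. We need no singular parts of currents, no preliminary uniform theorem, and no numerical condition for subvarieties of blow-ups.

\emph{The equation is solved directly.} An elementary convexity inequality (Lemma~\ref{convex}), valid also for negative $f$, gives a second order estimate with no gradient term. The $C^0$ estimate follows from it by the sub-mean value inequality. We need no gradient estimate, blow-up argument, Liouville theorem, Moser iteration or Alexandrov estimate, and we do not use Yau's theorem.

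The remaining step is a gluing argument due to B\l ocki--Ko\l odziej \cite{BK} and Chen \cite{Ch}. We prove it in full and use it once, in an induction over analytic subsets like those of \cite{DeP,So,DaP}. As a by-product, the equivariant theorem of \cite{DaP} holds without its uniformity and compatibility hypotheses (Corollary~\ref{equiv}).

\subsection*{Results used}
Besides textbook facts on linear elliptic equations, analytic sets, currents and plurisubharmonic (psh) functions \cite{De}, we use three theorems.

\emph{Resolution of singularities} (Hironaka; see \cite{BM}). Let $V\subset M$ be an irreducible subvariety, and let $W$ be an analytic set containing $V_{\rm sing}$ but not $V$. There are a compact connected K\"ahler manifold $X$ and a holomorphic surjection $\pi:X\to V$, biholomorphic over $V\setminus W$, such that $\pi^{-1}(W)$ is a divisor or empty.

\emph{Siu's theorem} \cite{Siu}. If $\varphi$ is quasi-psh on a connected manifold and $c>0$, the set where the Lelong number $\nu(\varphi,\cdot)$ is at least $c$ is a proper analytic subset.

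\emph{The Evans--Krylov estimate}, in the form of \cite[Theorem 1.2]{TWWY}. Let $F(z,A)$ be smooth for $z$ in a closed ball and $A$ near a compact convex set $\mathcal E$ of Hermitian matrices. Suppose that $F$ is convex in $A$ and $\partial F/\partial A$ is negative definite. Then smooth solutions of $F(z,(v_{i\bar j}))=1$ with $(v_{i\bar j})\in\mathcal E$ satisfy an interior $C^{2,\gamma}$ bound, for some $\gamma>0$, depending only on $\sup|v|$ and these data.

\section{Linear algebra}

For $n=1$ the equation reads $\Omega=f\chi$ and everything is trivial, so let $n\ge2$. Put $a_j=c_{n-j}/\binom nj$ for $1\le j\le n-1$. For $(1,1)$-forms $A,B$ and $d\le n$, put
\[
\Phi_d(A,B)=A^d-\sum_{j=1}^{\min(d,n-1)}a_j\binom dj B^jA^{d-j}.
\]
The equation is $\Phi_n(\Omega,\chi)=f\chi^n$, and the cone condition is $\Phi_{n-1}(\Omega,\chi)>0$. Condition (3) says that $\int_V\Phi_d(\Omega_0,\chi)>0$ when $1\le d=\dim V<n$. The derivative of $\Phi_n$ in $A$ is $n\Phi_{n-1}$.

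Let $A>0$ and $B\ge0$ be Hermitian forms on a space of dimension $d\le n$. Let $\mu=(\mu_1,\dots,\mu_d)$ be the eigenvalues of $A^{-1}B$, and write $\mu|i$ for $\mu$ with $\mu_i$ omitted. With $\sigma_j$ the elementary symmetric polynomials, put
\[
Q(A,B)=Q(\mu)=\sum_{j=1}^{n-1}a_j\sigma_j(\mu),\qquad
P(A,B)=\begin{cases}Q(\mu)&\text{if }d<n,\\ \max_iQ(\mu|i)&\text{if }d=n.\end{cases}
\]
Call $A$ \emph{admissible} (with respect to $B$) if $A>0$ and $P(A,B)<1$. Diagonalising $A$ and $B$ shows that
\begin{equation}\label{PhiQ}
\Phi_d(A,B)=(1-Q(A,B))A^d .
\end{equation}
It also shows that, for $d=n$ and $A>0$, admissibility is equivalent to $\Phi_{n-1}(A,B)>0$. On $M$ we always take $B=\chi$.

A form $\Omega=\Omega_0+\ddb\varphi$ satisfying the cone condition is automatically K\"ahler. Indeed, it is positive at a minimum of $\varphi$. It is nowhere semipositive and degenerate, since we would then have $\Phi_{n-1}\le\Omega^{n-1}=0$ on a hyperplane containing a null vector. So for forms in $\alpha$, the cone condition means admissibility.

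\begin{lemma}\label{linear}
\leavevmode
\begin{enumerate}
\item[(a)] $P$ is continuous, convex and nonincreasing in $A$, and nondecreasing in $B$. It does not increase under restriction to a subspace.
\item[(b)] $P(sA,B)\le s^{-1}P(A,B)$ for $s\ge1$, and $P(sA,B)\le s^{1-n}P(A,B)$ for $0<s\le1$.
\item[(c)] Let $N\ge0$ have kernel $H$, and let $A$ be any Hermitian form with $A|_H>0$. Then $A+RN>0$ for large $R$. As $R\to\infty$, we have $Q(A+RN,B)\to Q(A|_H,B|_H)$, and $\det(A+RN)\to\infty$ if $N\ne0$. This is uniform on compact families with $\dim H$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B>0$, $P$ is a symmetric convex function of the eigenvalues $\lambda_i=1/\mu_i$ of $A$ relative to $B$, because each monomial $\prod_{i\in I}\lambda_i^{-1}$ is convex. Hence it is convex in $A$ \cite{Dav}. The case $B\ge0$ follows by continuity. The rest of (a) is the min-max principle, and (b) follows from homogeneity. For (c), use block matrices for $H$ and a complement. The Schur complement formula gives $A+RN>0$ for large $R$ and $(A+RN)^{-1}\to(A|_H)^{-1}\oplus0$.
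\end{proof}

The implication $(1)\Rightarrow(2)$ is now clear. So is $(2)\Rightarrow(3)$: if $\Omega$ is admissible and $d=\dim V<n$, then $\Phi_d(\Omega,\chi)>0$ on $V_{\rm reg}$ by (a) and \eqref{PhiQ}.

\section{Solving the equation}

The following theorem gives $(2)\Rightarrow(1)$. We will also use it to prove $(3)\Rightarrow(2)$.

\begin{theorem}\label{pde}
Let $\uO$ be an admissible K\"ahler form. Let $f>-\kappa$ be smooth, with $\int_M\Phi_n(\uO,\chi)=\int_Mf\chi^n$. Then there is a unique admissible $\Omega\in[\uO]$ with $\Phi_n(\Omega,\chi)=f\chi^n$. It satisfies
\begin{equation}\label{gap}
(1-P(\Omega,\chi))\,\Omega^n\ge(f+\kappa)\chi^n .
\end{equation}
\end{theorem}

In a $\chi$-unitary frame the equation is $F(A)=1$, where $A$ is the matrix of $\Omega$ and
\[
F=Q+fD,\qquad D=1/\det A .
\]
For the moment regard $f>-\kappa$ as a constant. Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $\mu_i=1/\lambda_i$. For a nonempty proper subset $I\subset\{1,\dots,n\}$ put $t_I=a_{|I|}\prod_{i\in I}\mu_i\ge0$. Sums over $I$ run over such subsets. Then $F=\sum_It_I+fD$, and
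\[
m_i:=-\lambda_i\frac{\partial F}{\partial\lambda_i}=\sum_{I\ni i}t_I+fD=F-Q(\mu|i).
\]
Let $F''$ be the Hessian of $F$ at $A$, extended complex bilinearly to all matrices.

\begin{lemma}\label{convex}
If $A$ is admissible, then $m_i\ge(f+\kappa)D>0$, and for every complex matrix $Y$
\begin{equation}\label{strong}
F''(Y,Y^*)\ge\sum_i\frac{m_i|Y_{i1}|^2}{\lambda_i\lambda_1}
+(f+\kappa)D\,\Big|\sum_i\frac{Y_{ii}}{\lambda_i}\Big|^2 .
\end{equation}
In particular, on the admissible matrices $F$ is convex and $\partial F/\partial A$ is negative definite.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{lower}
\sum_{I\ni i}t_I\ge(n+1)\kappa D,\qquad\text{so that}\qquad m_i\ge n\kappa D+(f+\kappa)D .
\end{equation}
We may assume $\kappa>0$. Let $j=n-\zeta$, and let $y$ be the geometric mean of $\mu|i$. The AM--GM inequality gives $\sigma_l(\mu|i)\ge\binom{n-1}ly^l$. Hence $1>a_j\sigma_j(\mu|i)\ge\frac{\zeta c_\zeta}ny^{n-\zeta}$, and therefore
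\[
\sum_{I\ni i}t_I\ge a_j\mu_i\sigma_{j-1}(\mu|i)\ge\frac{(n-\zeta)c_\zeta}n\,y^{-\zeta}D\ge(n+1)\kappa D .
\]

The Hessian of a symmetric function of eigenvalues is
\[
F''(Y,Y^*)=\sum_{i,j}F_{\lambda_i\lambda_j}Y_{ii}\overline{Y_{jj}}
+\sum_{i\ne j}\frac{F_{\lambda_i}-F_{\lambda_j}}{\lambda_i-\lambda_j}|Y_{ij}|^2 .
\]
For $i\neq j$, write $F=p_0+p_1(\mu_i+\mu_j)+p_2\mu_i\mu_j$ with coefficients independent of $\mu_i,\mu_j$. Here $p_1\ge0$, since it does not involve $f$. The difference quotient equals $\mu_i\mu_j(m_i+p_1\mu_j)\ge\mu_i\mu_jm_i$. So the second sum dominates the terms with $i\ne1$ in the first sum of \eqref{strong}.

Put $w_i=Y_{ii}/\lambda_i$, $w_I=\sum_{i\in I}w_i$ and $w=\sum_iw_i$. Differentiating each monomial gives
\begin{equation}\label{diag}
\sum_{i,j}F_{\lambda_i\lambda_j}Y_{ii}\overline{Y_{jj}}=\sum_im_i|w_i|^2+\sum_It_I|w_I|^2+fD|w|^2 .
\end{equation}
Let $J$ minimise $|w_I|$ among the sets $I\ni1$. Since $w=w_J+\sum_{i\notin J}w_i$ is a sum of at most $n$ terms, \eqref{lower} gives
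\[
\sum_{i\ne1}m_i|w_i|^2+\sum_It_I|w_I|^2\ge n\kappa D\Big(\sum_{i\notin J}|w_i|^2+|w_J|^2\Big)\ge\kappa D|w|^2 .
\]
Thus \eqref{diag} is at least $m_1|w_1|^2+(f+\kappa)D|w|^2$, which is the rest of \eqref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pde}]
We follow the scheme of \cite{We,SW,FLM}, in which the second order estimate comes first. Let $\Omega=\uO+\ddb\varphi$ be an admissible solution with $\sup\varphi=0$. Constants will be uniform when $(\uO,f)$ varies in a compact smooth family. Since $F=1$,
\begin{equation}\label{mi}
(f+\kappa)D\le m_i=1-Q(\mu|i)\le1 .
\end{equation}
This proves \eqref{gap}, and shows that $D\le C$.

\emph{Step 1: the second order estimate.}
Let $\Lambda>0$, to be chosen below. Maximise $\log|\xi|^2_\Omega-\Lambda\varphi$ over all $\chi$-unit tangent vectors $\xi$. At the maximum point take normal coordinates for $\chi$ in which $\Omega$ is diagonal and $\xi=\partial_1$. Then $\log(\Omega_{1\bar1}/\chi_{1\bar1})-\Lambda\varphi$ has a local maximum there. At this point put $\ell_i=m_i/\lambda_i$ and $L=\sum_i\ell_i\partial_i\partial_{\bar i}$.

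Apply $\partial_1\partial_{\bar1}$ to the equation $F(A)=1$, where $A=\chi^{-1/2}\Omega\chi^{-1/2}$. Put $Y=\partial_1A$ and $w=\sum_i Y_{ii}/\lambda_i$, so that $\partial_1D=-Dw$. As $\Omega$ is closed, $Y_{i1}=\partial_i\Omega_{1\bar1}$ and $\partial_1\partial_{\bar1}A_{ii}=\partial_i\partial_{\bar i}\Omega_{1\bar1}+O(\lambda_i)$. By \eqref{strong} and \eqref{mi},
\begin{align*}
L\Omega_{1\bar1}&=F''(Y,Y^*)-2D\operatorname{Re}(f_{\bar1}w)+f_{1\bar1}D+O\Big(\sum_i m_i\Big)\\
&\ge\frac1{\lambda_1}\sum_i\ell_i|\partial_i\Omega_{1\bar1}|^2-C ,
\end{align*}
because $(f+\kappa)D|w|^2$ absorbs the term linear in $w$. Hence
\begin{equation}\label{Llog}
L\log(\Omega_{1\bar1}/\chi_{1\bar1})\ge-C_0/\lambda_1-C_0\sum_i\ell_i ,
\end{equation}
with $C_0$ independent of $\Lambda$.

Choose $\eps>0$ with $\uO-\eps\chi>0$ and $P(\uO-\eps\chi,\chi)\le1-2\eps$ on $M$. By Lemma~\ref{linear}(a) and (c), there is a uniform $R$ such that the admissible form $A'=\uO-\eps\chi+R\sqrt{-1}\,dz_1\wedge d\bar z_1$ has $F(A')\le1-\eps$. Convexity of $F$ gives $\sum_i\ell_i(A'_{i\bar i}-\lambda_i)\ge F(A)-F(A')\ge\eps$. Since $\ell_1\le1/\lambda_1$, this implies
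\[
-L\varphi\ge\eps+\eps\sum_i\ell_i-R/\lambda_1 .
\]
Take $\Lambda=C_0/\eps$. With \eqref{Llog}, the maximum principle gives $0\ge C_0-(C_0+\Lambda R)/\lambda_1$. So $\lambda_1\le C$ at the maximum point, and
\begin{equation}\label{C2}
\Omega\le Ce^{\Lambda(\varphi-\inf\varphi)}\chi\quad\text{on }M .
\end{equation}

\emph{Step 2: the remaining estimates.}
Let $K=-\inf\varphi$ and $h=e^{-\Lambda(\varphi+K)}$. Then $\max h=1$, and \eqref{C2} gives $\ddb h\ge-\Lambda h\Omega\ge-C\chi$. The sub-mean value inequality, on a ball of small fixed radius about a maximum of $h$, gives $\int_Mh\chi^n\ge1/C$. Also $\|\varphi\|_{L^1}\le C$, since $\varphi$ is $\uO$-psh with supremum $0$. Splitting $M$ into $\{\varphi\ge-K/2\}$ and its complement, we get
\[
1/C\le\int_Mh\chi^n\le Ce^{-\Lambda K/2}+C/K .
\]
Thus $K\le C$ and $\Omega\le C\chi$. Now \eqref{mi} gives $\Omega\ge\chi/C$ and $P(\Omega,\chi)\le1-1/C$. These three bounds define a compact convex set of admissible matrices. By Lemma~\ref{convex}, the Evans--Krylov estimate applies on small coordinate balls. Schauder theory then bounds all derivatives of $\varphi$.

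\emph{Step 3: existence and uniqueness.}
Fix $S>1$ with $f_0:=\Phi_n(S\uO,\chi)/\chi^n>0$, and put $f_t=(1-t)f_0+tf>-\kappa$ for $t\in[0,1]$. For $s\ge1$ the form $s\uO$ is admissible, so
\[
\frac{d}{ds}\int_M\Phi_n(s\uO,\chi)=n\int_M\uO\,\Phi_{n-1}(s\uO,\chi)>0 .
\]
Hence there is a smooth path $s_t\in[1,S]$ from $S$ to $1$ with $\int_M\Phi_n(s_t\uO,\chi)=\int_Mf_t\chi^n$.

Consider the set of $t$ for which $\Phi_n(\Omega,\chi)=f_t\chi^n$ has an admissible solution in $[s_t\uO]$. It contains $0$, and it is closed by Steps 1 and 2. The linearisation is $\psi\mapsto n\Phi_{n-1}(\Omega,\chi)\,\ddb\psi$. It is elliptic and self-adjoint with kernel the constants, so its image consists of the top forms of integral zero. The set is therefore open, and it contains $1$.

If $\Omega$ and $\Omega+\ddb\psi$ are admissible solutions, then
\[
\ddb\psi\wedge\int_0^1\Phi_{n-1}(\Omega+t\ddb\psi,\chi)\,dt=0 .
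\]
The integral is a positive form, by convexity of $P$. So $\psi$ is constant.
\end{proof}

\section{A current from the Cauchy--Schwarz inequality}\label{s:current}

Put $\kappa_n=\kappa$, and $\kappa_d=0$ for $d<n$. Let $V\subset M$ be irreducible of dimension $d\ge1$, and let $\pi:X\to V$ be a resolution. If $V=M$, take $\pi$ to be the identity. Fix a K\"ahler form $\omega$ on $X$, and put $\theta=\pi^*\Omega_0$ and $\beta=\pi^*\chi$. On $X$, admissibility refers to the semipositive form $\beta$.

Let $\cK$ be the set of smooth, everywhere admissible $(1,1)$-forms on $X$, \emph{not necessarily closed}. It is nonempty, convex, and stable under adding semipositive forms.

\begin{proposition}\label{current}
Suppose that $s\alpha$ contains an admissible form for every $s>1$, and that
\begin{equation}\label{positive}
2b:=\int_V\big(\Phi_d(\Omega_0,\chi)+\kappa_d\chi^d\big)>0 .
\end{equation}
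Then for some $\delta>0$ the class $[\theta-\delta\omega]$ contains a closed positive current $T$ in the weak closure of $\cK$.
\end{proposition}

\begin{proof}
Put $\theta_t=(1+t)\theta+t\omega$ and $\delta=b\big/\big(nd\int_X\omega\,\theta_1^{d-1}\big)$. Let $\Psi$ be a smooth strictly positive $(d-1,d-1)$-form with $\partial\bar\partial\Psi=0$ and $\int_X\omega\Psi=1$. In Steps 1 and 2 we prove that
\begin{equation}\label{dual}
\inf_{\gamma\in\cK}\int_X\gamma\,\Psi\le\int_X(\theta-\delta\omega)\Psi .
\end{equation}

\emph{Step 1. For small $t>0$ there is a K\"ahler form $\Omega\in[\theta_t]$ with}
\begin{equation}\label{room}
(1-P(\Omega,\beta))\,\Omega^d\ge b\,\omega\Psi .
\end{equation}
Take an admissible $\Omega_t\in(1+t)\alpha$, and put $\uO=\pi^*\Omega_t+t\omega\in[\theta_t]$. Then $P(\uO,\beta)\le\max_MP(\Omega_t,\chi)<1$. This holds by Lemma~\ref{linear}(a) where $\pi$ is an immersion, and elsewhere by continuity.

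If $d=n$, use Theorem~\ref{pde} to solve $\Phi_n(\Omega,\chi)+\kappa\chi^n=b'\omega\Psi$ in $[\theta_t]$. The constant $b'$ is fixed by integration and tends to $2b$ as $t\to0$. Then \eqref{gap} gives \eqref{room}.

If $d<n$, then $P=Q$. For $t$ small, and then $\eta>0$ small, the K\"ahler form $\beta'=\beta+\eta\omega$ satisfies $Q(\uO,\beta')<1$ and $b':=\int_X\Phi_d(\theta_t,\beta')\ge b$. Apply Theorem~\ref{pde} on $(X,\beta')$, in dimension $d$, with coefficients $a_1,\dots,a_{d-1}$ and the positive function $f=a_d+b'\omega\Psi/(\beta')^d$. (For $d=1$ that theorem is trivial.) We obtain $\Omega\in[\theta_t]$ with $\Phi_d(\Omega,\beta')=b'\omega\Psi$. Now \eqref{room} follows from \eqref{PhiQ} and $\beta\le\beta'$.

\emph{Step 2: shrinking $\Omega$.}
Put $g=b\,\omega\Psi/\Omega^d$, so that $0<g\le1-P(\Omega,\beta)$. Then $\gamma=(1-g/n)\Omega$ lies in $\cK$, since Lemma~\ref{linear}(b) and Bernoulli's inequality give
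\[
P(\gamma,\beta)\le(1-g/n)^{1-n}(1-g)<1 .
\]
We have $\Omega\ge\omega/\operatorname{tr}_\Omega\omega$, and $\operatorname{tr}_\Omega\omega=d\cdot\omega\,\Omega^{d-1}/\Omega^d$. By the Cauchy--Schwarz inequality,
\[
\int_X(\Omega-\gamma)\Psi=\frac1n\int_Xg\,\Omega\Psi
\ge\frac b{nd}\int_X\frac{\omega\Psi}{\omega\,\Omega^{d-1}}\;\omega\Psi
\ge\frac b{nd}\,\frac{\big(\int_X\omega\Psi\big)^2}{\int_X\omega\,\Omega^{d-1}}\ge\delta .
\]
Since $\partial\bar\partial\Psi=0$, we have $\int_X\Omega\Psi=\int_X\theta_t\Psi$. Letting $t\to0$ proves \eqref{dual}.

\emph{Step 3: duality.}
We claim that $\theta-\delta\omega$ lies in the weak closure of the convex set $\cK+\ddb\, C^\infty(X,\mathbb R)$ in the space of currents. If not, the Hahn--Banach theorem gives a smooth real form $\Psi$ with
\[
\int_X(\theta-\delta\omega)\Psi<\inf_{\gamma\in\cK,\ \psi\in C^\infty}\int_X(\gamma+\ddb\psi)\Psi .
\]
The infimum is finite, which forces $\partial\bar\partial\Psi=0$ and $\Psi\ge0$. Adding a small positive multiple of $\omega^{d-1}$ to $\Psi$ does not decrease the right side, so it preserves the inequality. After rescaling, this contradicts \eqref{dual}.

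So there is a net $\gamma_\iota+\ddb\psi_\iota\to\theta-\delta\omega$ with $\gamma_\iota\in\cK$. The masses $\int_X\gamma_\iota\,\omega^{d-1}$ converge, so a subnet of the positive forms $\gamma_\iota$ converges to a positive current $T$. The current $\theta-\delta\omega-T$ is a limit of exact forms. It is therefore closed, and exact by Poincar\'e duality.
\end{proof}

\section{Smoothing the current}

This section is the argument of \cite{BK} and \cite[Section 4]{Ch}, in the form we need.

\begin{proposition}\label{glue}
Let $T$ be as in Proposition~\ref{current}, and let $E\subset X$ be a reduced divisor or empty. There is an analytic set $E'$, with $E\subset E'\subsetneq X$, that has the following property.

Suppose that $u\in C^\infty(X)$, and that $\theta+\ddb u$ is admissible on $U\setminus E$ for some open set $U\supset E'$. Then there is $w\in C^\infty(X)$, equal to $u$ near $E$, such that $\theta+\ddb w$ is admissible on $X\setminus E$.
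\end{proposition}

\begin{proof}
Write $T=\theta-\delta\omega+\ddb\phi$ with $\phi$ quasi-psh. Let $s_E$ be the canonical section of $\mathcal O(E)$, and give this bundle a smooth metric. For a small fixed $\tau>0$, the function $\varphi=(1+\tau)\phi+\tau\log|s_E|$ satisfies
\begin{equation}\label{slack}
\theta+\ddb\varphi\ge(1+\tau)T+2\tau\omega,\qquad \nu(\varphi,\cdot)\ge\tau\ \text{ on }E .
\end{equation}
Choose finitely many charts $z_i$, $i\ge1$, whose images contain the closed ball of radius $4$, such that the sets $\{|z_i|<1\}$ cover $X$. Put $U_i=\{|z_i|<2\}$. Fix $\eps>0$ with $\eps\ddb|z_i|^2\le\tau\omega/2$ on each $\overline U_i$. Let $\varphi_{i,r}$ be the convolution of $\varphi$, in the chart $z_i$, with a standard radial mollifier of radius $r$. Put
\[
\psi_i=\varphi_{i,r}-\eps|z_i|^2\quad\text{on }\overline U_i .
\]

\emph{Step 1. For small $r$, the form $\theta+\ddb\psi_i$ is admissible on $\overline U_i$.}
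Identify tangent spaces using the chart. For $\gamma\in\cK$, $x\in\overline U_i$ and $|y-x|\le r$, put $A_y=(1+\tau)\gamma(y)+\tau\omega(x)$. Then $P(A_y,\beta(y))\le1/(1+\tau)$. Since $A_y\ge\tau\omega(x)$, the eigenvalues of $A_y^{-1}\beta(x)$ and $A_y^{-1}\beta(y)$ are bounded and differ by $O(r)$, uniformly in $\gamma$. So
\[
P(A_y,\beta(x))\le1/(1+\tau)+Cr .
\]
Average over $y$, using convexity, and let $\gamma\to T$. This shows that $(1+\tau)T_r+\tau\omega$ is admissible for small $r$, where $T_r$ is the convolution of $T$. By \eqref{slack}, $\theta+\ddb\psi_i$ dominates this form for small $r$.

\emph{Step 2. There is a constant $C_1$ such that, for small $r$,}
\begin{equation}\label{compare}
|\varphi_{i,r}-\varphi_{j,r}|\le C_1\frac{1+|\varphi_{i,r}|}{|\log r|}\quad\text{on }\overline U_i\cap\overline U_j .
\end{equation}
Work in the chart $z_i$. Add a smooth function to $\varphi$ to get a negative psh function $v$ on $\{|z_i|<4\}$. Fix $x\in\overline U_i\cap\overline U_j$. The two convolutions at $x$ are averages against probability densities that are bounded by $Cr^{-2d}$ and supported in $B(x,R)$, where $R$ is a fixed multiple of $r$. Let $\bar v$ be either of the two averages of $v$.

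The function $S(\rho)=\max_{\overline B(x,\rho)}v$ is negative and convex in $\log\rho$. Choose $y\in\overline B(x,R)$ with $v(y)=S(R)$. Then $B(x,R)\subset B(y,2R)\subset B(x,3R)$. The sub-mean value inequality at $y$, and then convexity on $[R,1]$, give
\[
0\le S(3R)-\bar v\le\frac{C}{R^{2d}}\int_{B(y,2R)}(S(3R)-v)
\le C\big(S(3R)-S(R)\big)\le C\frac{|S(R)|}{|\log R|}.
\]
Finally, $|S(R)|\le|\varphi_{i,r}(x)|+C$, and the two averages of the smooth function $v-\varphi$ differ by $O(r)$. This proves \eqref{compare}.

\emph{Step 3: gluing.}
Fix $0<c<\min(\tau,\eps/C_1)$ and put $E'=\{\nu(\varphi,\cdot)\ge c\}$. It contains $E$, and it is a proper analytic set by Siu's theorem. Given $u$ and $U$, put
\[
U_0=U,\qquad\psi_0=u+c\log r .
\]
The convolution $v_r(x)$ of the function $v$ above is continuous in $x$, negative, and convex in $\log r$. So $v_r(x)/\log r$ decreases to $\nu(\varphi,x)$ as $r\downarrow0$. Thus $v_r\le\tau\log r$ on $E\cap\overline U_i$. On $\overline U_i\setminus U$, compactness and monotonicity give $c'<c$ such that $v_r\ge c'\log r$ for all small $r$. Hence, for small $r$ and all $i\ge1$,
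\begin{equation}\label{order}
\psi_i<\psi_0-\eps\ \text{ on }E\cap\overline U_i,\qquad
\psi_i>\psi_0+\eps\ \text{ on }\overline U_i\setminus U_0 .
\end{equation}

We claim that for small $r$, every $i\ge0$ and every $x\in\partial U_i$, there is $j\ge0$ with $x\in U_j$ and $\psi_j(x)>\psi_i(x)+\eps$. For $i=0$ this follows from \eqref{order}. Let $i\ge1$. If $\psi_0(x)>\psi_i(x)+\eps$, then $x\in U_0$ by \eqref{order}, and $j=0$ works. Otherwise $|\varphi_{i,r}(x)|\le c|\log r|+C$. Choose $j$ with $|z_j(x)|<1$. Since $|z_i(x)|=2$, \eqref{compare} gives
\[
\psi_j(x)-\psi_i(x)\ge3\eps-C_1c-O(1/|\log r|)>\eps .
\]

Fix such an $r$. Let $\widetilde w(x)$ be the regularised maximum, with parameter $\eps/2$, of the numbers $\psi_i(x)$ with $x\in U_i$. The regularised maximum is smooth, convex and nondecreasing, commutes with adding a constant, and ignores any entry more than $\eps$ below the largest \cite[I.5.18]{De}. So $\widetilde w$ is smooth by the claim, and equals $\psi_0$ near $E$ by \eqref{order}. At each point, $\theta+\ddb\widetilde w$ dominates a convex combination of the forms $\theta+\ddb\psi_i$. It is therefore admissible off $E$. Take $w=\widetilde w-c\log r$.
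\end{proof}

\section{Proof that (3) implies (2)}

\begin{proposition}\label{closed}
Suppose that $s\alpha$ contains an admissible form for every $s>1$. Suppose also that \eqref{positive} holds for every irreducible $V\subset M$ of positive dimension, including $M$. Then $\alpha$ contains an admissible form.
\end{proposition}

\begin{proof}
Call an analytic set $Z\subset M$ \emph{good} if there is $u\in C^\infty(M)$ such that $\Omega_0+\ddb u$ is admissible on $T_xM$ for every $x\in Z$. The empty set is good. Suppose that $M$ is not. Decreasing chains of compact analytic sets terminate, so there is a minimal analytic set $Z$ that is not good. Let $V$ be an irreducible component of $Z$, and let $W$ be the union of $V_{\rm sing}$ and the other components.

We first find $u_1\in C^\infty(M)$ such that $A=\Omega_0+\ddb u_1$ is admissible near $W$ and has admissible restriction to the submanifold $V\setminus W$. If $V$ is a point, this only says that $W$ is good, which holds by minimality.

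Otherwise take a resolution $\pi:X\to V$, biholomorphic over $V\setminus W$, with $E=\pi^{-1}(W)$ a divisor or empty. Propositions~\ref{current} and \ref{glue} give a set $E'$. The set $Z'=W\cup\pi(E')$ is analytic by Remmert's theorem. It does not contain $V$, so it is good by minimality. Let $u$ be a corresponding function. Then $\theta+\ddb\pi^*u$ is admissible on $U\setminus E$ for some neighbourhood $U$ of $E'$, by Lemma~\ref{linear}(a). Let $w$ be given by Proposition~\ref{glue}. The function $w-\pi^*u$ has compact support in $X\setminus E\cong V\setminus W$, which is a closed submanifold of $M\setminus W$. Extend it to a smooth function with compact support in $M\setminus W$, and add $u$. This gives $u_1$.

If $V=M$, then $M$ is good, a contradiction. So let $\dim V<n$. The set $K$ of points of $V$ at which $A$ is not admissible is a compact subset of $V\setminus W$. Put $\rho=\vartheta\operatorname{dist}_\chi(\cdot,V)^2$. Here $\vartheta\ge0$ is a smooth cutoff, positive on $K$, with support in $M\setminus W$ so close to $K$ that $\rho$ is smooth. Then $\ddb\rho\ge0$ at every point of $Z$, and its kernel at $x\in K$ is $T_xV$.

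By Lemma~\ref{linear}(c) and $P\le Q$, the form $A+R\ddb\rho$ is admissible at any given $x\in K$ for large $R$. The subsets of $K$ on which it is admissible are open and increase with $R$, so one $R$ works on all of $K$. On $Z\setminus K$ the form remains admissible. Thus $Z$ is good, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume (3). Let $s_0$ be the infimum of those $s\ge1$ for which $s\alpha$ contains an admissible form. By Lemma~\ref{linear}(b), $s_0$ is finite and every $s>s_0$ has this property. For $V$ irreducible of dimension $d\ge1$, the numbers $\int_V\chi^j\Omega_0^{d-j}$ are positive, so
\[
\int_V\Phi_d(s_0\Omega_0,\chi)\ge s_0^d\int_V\Phi_d(\Omega_0,\chi).
\]
For $d<n$ the right side is positive by (3). For $d=n$ it equals $s_0^n\int_Mf\chi^n$, which is nonnegative, and positive if $\kappa=0$. So $s_0\alpha$ satisfies the hypotheses of Proposition~\ref{closed} and contains an admissible form. Admissibility is an open condition, so $s_0=1$. This is (2).
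\end{proof}

\begin{corollary}\label{equiv}
Let a compact connected Lie group $G$ act on $M$ by biholomorphisms preserving $\chi$. Then in Theorem~\ref{main} it suffices to test (3) on $G$-invariant subvarieties. If $f$ is invariant, so is the solution.
\end{corollary}

\begin{proof}
In Proposition~\ref{closed}, take $Z$ minimal among the invariant analytic sets that are not good. Since $G$ is connected, $V$ and $W$ are invariant. Use the canonical resolution \cite{BM}, to which the action lifts. The weak closure of $\cK$ is convex and invariant, and $G$ acts trivially on cohomology. So we may replace $T$ by its average over $G$. Then $E'$ and $Z'$ are invariant, and the rest of the proof is unchanged. The last assertion follows from uniqueness.
\end{proof}

\end{document}
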